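# Stabilising any number of scalar dark matter components with a single $\mathcal Z_N$ symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalars that share a $\mathcal Z_N$ charge give only one stable dark matter (DM) particle, unless some of their couplings are switched off. The required choices have been studied for two fields and $N\le4$, using decay diagrams with up to two loops. We treat any number $k$ of fields and every $N$. We prove that a choice of couplings stabilises all components, to all orders, exactly when an enhanced symmetry distinguishes them. Otherwise we obtain the loop order of the first decay. For equal charges we find in closed form the least number of couplings that must be removed, and for complex fields we classify all optimal choices. For arbitrary charges, at most $\binom{k+2}{3}$ phase-sensitive couplings of $k$ complex scalars can survive, and we determine when this bound is attained. For two fields, we find three $\mathcal Z_4$ scenarios absent from the existing list, including the optimal one.

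**Keywords:** multicomponent dark matter, discrete symmetries, Higgs portal.

## 1 Introduction

The abundance of DM is well measured [1], but the number of species that make it up is unknown. A single $\mathcal Z_N$ symmetry can protect several of them [2]. It also permits semi-annihilation and conversion processes, which loosen the link between relic density and direct detection [3].

Most work assumes that the dark fields carry different charges, so that suitable masses suffice for stability. Yaguna and Zapata enumerated such scalar models for $N\le10$ [4], and recently one-loop scotogenic models for $N\le8$ [5]. The $\mathcal Z_5$ and $\mathcal Z_7$ models have been studied in detail [6].

Bhattacharya, Kolay and Pradhan [7] considered the complementary case of two scalars whose charges agree up to a sign. The heavier one then decays through the Higgs portal unless certain couplings are made negligible. They identified these couplings for $\mathcal Z_2$ and $\mathcal Z_3$ by inspecting diagrams with up to two loops. They found that the symmetry grows to $\mathcal Z_2\times\mathcal Z_2$ in the first case, and to $\mathcal Z_3\times\mathcal Z_3$ or $\mathcal Z_6$ in the second. For $\mathcal Z_4$ they gave $\mathcal Z_8$.

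Here we solve their problem for every number of fields and every $N$. Theorem 1 replaces the inspection of diagrams by a necessary and sufficient criterion. Theorem 2 gives a sharp bound for complex fields of arbitrary charges. Theorem 3, our main result, gives the exact minimum number of couplings to remove when the charges are equal.

Several tools are borrowed. Reading a rephasing symmetry from the exponents of a potential is the method of refs. [8]. Selection rules that fail at loop level have been studied in other settings [9]. We also use the electrical network form of Feynman integrals [10], the relation between additive energy and cosets [11], and compressions in $\mathcal Z_2^m$ [12].

Section 2 defines the model and states the general results. Sections 3, 4 and 5 prove Theorem 3 for $\mathcal Z_2$, $\mathcal Z_3$ and the higher symmetries. Section 6 returns to two fields, and section 7 concludes. Appendices A and B contain the two longer derivations.

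## 2 General discussion of $k$-component DM under $\mathcal Z_N$ symmetry

### 2.1 Model

We add to the Standard Model (SM) gauge singlets $\Phi_1,\dots,\Phi_k$ with charges $q_a\not\equiv0 \pmod N$, distinct masses and no vacuum expectation values. A field is real if $2q_a\equiv0$ and complex otherwise. With $X=H^\dagger H-v^2/2$, the renormalizable dark potential in the mass basis is

$$
V=\sum_a(m_a^2+\lambda_{aH}X)|\Phi_a|^2+\sum_{a\le b}\lambda_{ab}|\Phi_a|^2|\Phi_b|^2+\sum_\alpha\left(c_\alpha O_\alpha+\text{h.c.}\right).\tag{2.1}
$$

For a real field, $|\Phi_a|^2$ means $\Phi_a^2/2$. No rephasing symmetry can forbid the first two sums, and we always keep them. They contain $\kappa=k(k+1)/2$ dark quartics.

The $O_\alpha$ are the remaining, phase-sensitive, $\mathcal Z_N$ invariants. They are dark monomials of degree $d_\alpha=3,4$ and mixed portals $\Phi_a\Phi_b^{(*)}X$ with $a\ne b$. From now on a *coupling* means one of these, counted together with its conjugate. A *pattern* $S$ is the set of couplings that are kept, the others being set to zero.

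Let $\nu_\alpha$ be the vector whose $a$-th entry is the power of $\Phi_a$ minus that of $\Phi_a^*$ in $O_\alpha$. Entries for real fields are read modulo 2. Let $\Gamma_S$ be the abelian group generated by $g_1,\dots,g_k$, with relations

$$
\sum_a\nu_{\alpha a}\,g_a=0\quad(\alpha\in S),\qquad 2g_a=0\quad(\Phi_a\text{ real}).\tag{2.2}
$$

The rephasing symmetry of the pattern is the dual of $\Gamma_S$, and $g_a$ is the charge of $\Phi_a$ [8]. A factor $\mathbb Z$ in $\Gamma_S$ corresponds to a $U(1)$. The map $g_a\mapsto q_a$ is a homomorphism to $\mathcal Z_N$.

We call $S$ *separating* if $g_a\ne\pm g_b$ for all $a\neq b$. A separating pattern contains no mixed portal.

### 2.2 Stability to all orders

A coupling that no symmetry protects can vanish only at one scale. We therefore take the $c_\alpha$ to be the couplings at a proper-time cutoff $\Lambda$, whose value is arbitrary.

**Theorem 1.** *Let $m_{\max}<2m_{\min}$.*

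*(a) If $S$ is separating, all $k$ particles are stable to all orders.*

*(b) Otherwise some decay $\Phi_j\to\Phi_i^{(*)}\gamma\gamma$ has a non-zero amplitude for generic values of the retained couplings. The first such decay has exactly $L_S$ dark loops. Here $L_S=0$ if $S$ contains a mixed portal, and otherwise*

$$
L_S=\min\Big\{\sum_{\alpha\in S}|x_\alpha|\,\frac{d_\alpha-2}{2}\ :\ x_\alpha\in\mathbb Z,\ \ \sum_{\alpha\in S}x_\alpha\nu_\alpha=e_a\pm e_b\ \text{ for some }a\ne b\Big\},\tag{2.3}
$$

*where the $e_a$ are the unit vectors.*

Part (a) is charge conservation. The mass condition allows at most one dark particle in the final state, $q_a\neq0$ requires at least one, and separation forbids every candidate. Part (b) requires that the diagrams do not cancel on shell, which we prove in appendix A.

The patterns that stabilise the dark sector are thus precisely the separating ones. Removing the fewest couplings means finding the largest separating pattern.

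### 2.3 Arbitrary charges

For a finite subset $B$ of an abelian group, let $C_{l_1\dots l_r}$ be the number of tuples $(b_1,\dots,b_r)\in B^r$ with $\sum_i l_ib_i=0$. By Burnside's lemma, the numbers of zero-sum multisets of sizes three and four are

$$
I_3(B)=\frac{C_{111}+3C_{21}+2C_3}{6},\qquad I_4(B)=\frac{C_{1111}+6C_{211}+3C_{22}+8C_{31}+6C_4}{24}.\tag{2.4}
$$

**Theorem 2.** *For any $N$ and any charges, a separating pattern of $k$ complex scalars has*

$$
|S|\le\binom{k+2}{3}.\tag{2.5}
$$

*Equality holds exactly when $S$ consists of all couplings allowed by one of the following:*

1. *$\mathcal Z_{2k+1}$, with charges $\pm g_a$ running over all non-zero elements;*
2. *for $k=2^m$, the group $\mathcal Z_4\times\mathcal Z_2^m$, with $\pm g_a$ running over all elements of order four.*

*Proof.* Put $B=\{\pm g_a\}$ and $s=|B|=2k$. No $b\in B$ has $2b=0$, because the fields are complex. Invariant monomials are zero-sum multisets of $B$, and only $\kappa$ of them are self-conjugate. Hence $|S|\le(I_3+I_4-\kappa)/2$.

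A sum of elements of $B$ cannot both lie in $B$ and vanish. Applying this to $a+b+c$, to $2a+b$ and to $3a$ gives

$$
C_{1111}+C_{111}\le s^3,\qquad C_{211}+C_{21}\le s^2,\qquad C_{31}+C_3\le s.
$$

Nor can a sum lie in $B$ while its double vanishes. Applying this to $a+b$ and to $2a$ gives

$$
C_{111}+C_{22}\le s^2,\qquad C_{21}+C_4\le s.
$$

Adding the five inequalities with weights $1,6,8,3,6$ yields $24(I_3+I_4)\le s^3+9s^2+14s$. This is eq. (2.5). Both listed cases saturate all five inequalities.

Conversely, equality in the first inequality says that $B+B+B\subset B_0=B\cup\{0\}$. There are two possibilities.

If $C_{111}>0$, some $c\in B$ lies in $B+B$, so $c+B\subset B_0$. The set $c+B$ has $s$ elements and omits $c$, hence $c+B_0=B_0$. For $x,y\in B$, the relation $x+y+c\in B_0$ then gives $x+y\in B_0$. So $B_0$ is a group. It injects into $\mathcal Z_N$ because every $q_a\ne0$, and we are in case 1.

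If $C_{111}=0$, then $B+B+B\subset B=-B$, so $B$ is a coset $g+K$ with $2g\in K$. Equality in the fourth inequality gives $2K=0$ and $4g=0$. This is case 2. ∎

The $\mathcal Z_5$ and $\mathcal Z_7$ models [6], with 4 and 10 couplings, therefore have as many interactions as stability permits.

The $\kappa$ products $\Phi_a\Phi_b$ fall into at most $N$ charge classes. By convexity, they form at least $\kappa(\kappa-N)/2N$ invariant couplings $\Phi_a\Phi_b\Phi_c^*\Phi_d^*$. At fixed $N$ and large $k$, the surviving fraction of couplings is thus at most $(4N/3k)(1+o(1))$, whatever the charges.

### 2.4 Equal charges

Now let all charges agree up to a sign, which for $k=2$ covers cases (i)–(iii) of ref. [7]. After conjugating some fields, $\mathcal Z_N$ acts as $\mathcal Z_n$ with unit charges, where $n=N/\gcd(N,q)$. We write $\pi:\Gamma_S\to\mathcal Z_n$ for the map with $\pi(g_a)=1$.

Complex fields admit the couplings $\Phi_a\Phi_b^*X$ and $\Phi_a\Phi_b\Phi_c^*\Phi_d^*$. For $n=3,4$ there are also the products of $n$ unconjugated fields. All $n\ge5$ give the same potential, which we label $n=\infty$; there $\pi$ lifts to $\mathbb Z$. The total numbers of couplings are

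$$
M_2=\binom{k+3}{4}-k,\quad M_\infty=\binom k2+\binom\kappa2,\quad M_3=M_\infty+\binom{k+2}{3},\quad M_4=M_\infty+\binom{k+3}{4}.
$$

Let $k_2$ and $k_3$ be the largest powers of 2 and 3 that divide $k$.

**Theorem 3.** *For $k\ge2$ fields, the least number of couplings whose removal stabilises all components is $M_n-R_n(k)$, where*

$$
R_2(2^m+j)=\frac14\binom{2^m}{3}+2^{m-1}\binom j2+R_2(j)\qquad\big(0\le j<2^m,\ \ R_2(0)=R_2(1)=0\big),\tag{2.6}
$$

$$
R_\infty(k)=\frac{k(k^2+k_2-2)}{8},\qquad R_3(k)=R_\infty(k)+\frac{k^2+3k+2k_3}{6},\tag{2.7}
$$

$$
R_4(k)=\begin{cases}k(k^2+2k+3)/6&\text{if }k+1\text{ is a power of }2,\\ (k+1)(2k^2+k+3k_2)/12&\text{otherwise.}\end{cases}\tag{2.8}
$$

*For $n\ge3$, the optimal patterns consist of all couplings allowed by one of the symmetries in table 1, and there are no others.*

| $n$ | Symmetry | Charges | Condition |
|---|---|---|---|
| 3 | $\mathcal Z_3\times K$ | $(1,y)$, $y\in K$ | $K$ has no element of order 4 or 9 |
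| 4 | $\mathcal Z_4\times K$ | $(1,y)$, $y\in K$ | $K$ has no element of order 4, and $k+1$ is not a power of 2 |
| 4 | $\mathcal Z_4\times\mathcal Z_2^m$ | $(1,y)$, $y\ne0$ | $k=2^m-1$ |
| 4 | $\mathcal Z_4\times\mathcal Z_2^3$ | $(1,y)$, $y$ in a plane or at one further point | $k=5$ |
| $\ge5$ | $U(1)\times K$ | $(1,y)$, $y\in K$ | $K$ has no element of order 4 |
| $\ge5$ | $U(1)\times\mathcal Z_2^m$ | $(1,y)$, $y\ne0$ | $k=2^m-1$ |

**Table 1.** Optimal symmetries. Here $K$ is any abelian group of order $k$ that meets the condition.

| $k$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| $n=2$ | 3/3 | 12/12 | 30/31 | 64/65 | 117/120 | 196/203 |
| $n=3$ | 5/8 | 21/28 | 57/71 | 128/150 | 244/281 | 429/483 |
| $n=4$ | 5/9 | 24/33 | 66/86 | 156/185 | 302/351 | 532/609 |
| $n\ge5$ | 3/4 | 15/18 | 42/51 | 100/115 | 198/225 | 357/399 |

**Table 2.** Couplings that must be removed, out of the total.

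The entry 5/8 corresponds to scenarios B and C of ref. [7]. The obvious choice $\mathcal Z_n^k$ keeps at most $k$ couplings, whereas the optimum keeps a number of order $k^3$.

For $n\ne3$, the $\mathcal Z_n$ charge forbids final states with two dark particles. The patterns are then stable throughout $m_{\max}<3m_{\min}$.

### 2.5 Counting the surviving couplings

A separating pattern gives a set $A=\{g_1,\dots,g_k\}$ of $k$ distinct elements of $\pi^{-1}(1)$, and all its couplings are neutral. Conversely, given such a set in any abelian group, the neutral couplings form a separating pattern. We therefore maximise the number of neutral couplings over $A$.

Counting tuples of elements of $A$, define

$$
E=\#\{a+b=c+d\},\qquad T=\#\{a+b=2c\},\qquad D=\#\{2a=2b\}.
$$

Here $E$ is the additive energy, and $T,D\le k^2$.

For complex fields, the number of products $\Phi_a\Phi_b$ of charge $x$ is $n_x=(\#\{a+b=x\}+\#\{2a=x\})/2$. The number of neutral couplings $\Phi\Phi\Phi^*\Phi^*$ is therefore

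$$
Q=\sum_x\binom{n_x}{2}=\frac{E+2T+D}{8}-\frac\kappa2.\tag{2.9}
$$

**• Cosets.** Write $K[l]=\{y\in K:ly=0\}$. If $A=g+K$, then $E=k^3$, $T=k^2$ and $D=k|K[2]|$. Hence

$$
Q=\frac{k(k^2+|K[2]|-2)}{8}\le R_\infty(k),\tag{2.10}
$$

with equality exactly when $K$ has no element of order 4.

**• Other sets.** Put $\delta(x)=k-|A\cap(A+x)|$. It obeys $\delta(x+y)\le\delta(x)+\delta(y)$, and

$$
\Delta\equiv k^3-E=\sum_{a,b\in A}\delta(a-b).
$$

Let $\eta$ be the order of the group $\{x:A+x=A\}$. It divides $k$, and it equals $k$ only if $A$ is a coset. Call $A$ *punctured* if it is a coset of $\mathcal Z_2^m$, $m\ge2$, with one point removed.

**Lemma 1.** *If $A$ is not a coset, then $\Delta\ge k\eta(k-\eta)\ge k(k-1)$. Moreover, $\Delta=k(k-1)$ and $D=k^2$ hold together exactly when $A$ is punctured.*

*Proof.* The number $\delta(a-b)$ is a multiple of $\eta$, and it is non-zero for $k(k-\eta)$ pairs. Since $\eta\le k/2$, the inequalities follow.

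Suppose $\Delta=k(k-1)$ and $D=k^2$. Then $k\ge3$, since for $k=2$ the second condition makes $A$ a coset. Also $\eta=1$, and $\delta=1$ on every non-zero difference. Each such difference thus occurs $k-1$ times, so $|A-A|=k+1$.

For $x,y\in A-A$ we have $\delta(x+y)\le2<k$, so $A-A$ is a group. It has exponent 2 because $D=k^2$. Hence $A$ is punctured. The converse is immediate. ∎

Inserting the lemma into eq. (2.9) gives, when $A$ is not a coset,

$$
Q\le\frac{k(k^2-1)}{8}-\frac{k^2-D}{8}\le R_\infty(k)-\frac{k^2-D}{8}.\tag{2.11}
$$

Finally, $\Gamma_S$ is generated by one element $g\in A$ and by the subgroup $\langle A-A\rangle\subset\ker\pi$. It is the direct product of $\langle g\rangle$ and this subgroup whenever $ng=0$, and always for $n=\infty$. This turns each extremal set found below into a row of table 1.

## 3 $k$ scalar DMs under a single $\mathcal Z_2$ symmetry

The fields are now real and $\Gamma_S$ has exponent 2. Since the charges are distinct, a neutral coupling must be a product of four different fields. If there are $P$ of these, then $E=24P+3k^2-2k$. We must therefore maximise $E$.

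Represent the group elements by integers, added bitwise modulo 2. The maximum is attained at $A=\{0,1,\dots,k-1\}$. This step uses the compression method of refs. [12], and we claim no novelty for it.

Fix $x\ne0$. In each pair $\{y,y+x\}$ that holds exactly one point of $A$, move that point to the smaller member. Sort the solutions of $a+b+c+d=0$ by the four pairs they occupy.

- If one of these pairs is full, the number of solutions depends only on the occupation numbers, which have not changed.
- If each holds one point, there was at most one solution. After the move there is exactly one, because all four points have a zero at the leading bit of $x$.

So $E$ does not decrease. Every non-trivial move lowers the ordinary sum of the elements, so the process stops. If $a\in A$ and a smaller $b$ is missing, $x=a+b$ gives a further move. The final set is therefore $\{0,\dots,k-1\}$.

Appending a bit equal to 1 to every charge supplies the original $\mathcal Z_2$ without changing $P$.

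For $k=2^m+j$, split this set into its first $2^m$ elements and its last $j$. A neutral quartic has 0, 2 or 4 fields in the second block. These cases contribute $\frac14\binom{2^m}3$, $2^{m-1}\binom j2$ and $R_2(j)$ respectively, which proves eq. (2.6).

The reduction to $\mathcal Z_2^k$ seen for two fields in ref. [7] is thus forced only for $k\le3$.

## 4 $k$ scalar DMs under a single $\mathcal Z_3$ symmetry

### 4.1 Optimal patterns

The number of neutral couplings is $Q+I_3(A)$. In eq. (2.4), now applied to $A$, we have $C_{111}\le k^2$ and $C_{21}\le k$.

Let $A=g+K$. If $3g\notin K$, no cubic survives. If $3g\in K$, both bounds are attained, and $C_3$ equals $0$ or $|K[3]|\le k_3$. With eq. (2.10) this gives $Q+I_3\le R_3(k)$. Equality holds exactly when $K$ has no element of order 4 or 9 and some $g\in A$ has $3g=0$.

Now suppose $A$ is not a coset. Then $C_{111}<k^2$, since otherwise $A+A\subset-A$ and all the translates $a+A$ would coincide. Equation (2.11) gives

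$$
R_3(k)-(Q+I_3)>\frac{k^2-D}{8}-\frac{C_3-1}{3}.\tag{4.1}
$$

The right side is non-negative if $C_3\le1$.

If $C_3\ge2$, the elements with $3a=0$ have distinct doubles. So $2a$ takes at least $C_3$ values on $A$, and $D\le(k-C_3+1)^2+C_3-1$. It follows that

$$
k^2-D\ge(C_3-1)(2k-C_3)\ge(C_3-1)k .
$$

The right side of eq. (4.1) is then non-negative for $k\ge3$. For $k=2$, a set that is not a coset has $Q=0$ and $I_3\le2$, while $R_3(2)=3$. This proves Theorem 3 for $n=3$.

### 4.2 Properties of the optimal models

**• Semi-annihilation.** Every pair $(a,b)$ occurs in exactly one cubic $\Phi_a\Phi_b\Phi_c$. Every pair can therefore undergo $\Phi_a\Phi_b\to\Phi_c^*h$, when this is kinematically open. Under $\mathcal Z_3^k$ only identical particles can.

**• Mass range.** All components are stable if the three masses at each retained cubic obey the strict triangle inequalities. Reversing one of these inequalities opens a tree-level decay.

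To see sufficiency, take a state of two or more dark particles with the charge of $\Phi_a$. It contains two particles or two antiparticles. A cubic vertex lets us replace them by a single lighter state of the same total charge. Repeating this ends at $\Phi_a$, so the original state was heavier than $m_a$.

**• Every removed coupling matters.** Take a removed operator and one of its fields $\Phi_d$. Since $A$ is a full coset, replacing $\Phi_d$ by a suitable $\Phi_{d'}$ makes the operator neutral. The two exponent vectors differ by $e_d-e_{d'}$. By Theorem 1, restoring any single removed coupling generically produces a decay within two loops.

## 5 $k$ scalar DMs under $\mathcal Z_4$ and higher symmetries

### 5.1 Charges of order $n\ge5$

Only $Q$ contributes, and eqs. (2.10) and (2.11) give the maximum $R_\infty(k)$. By Lemma 1, a set other than a coset can attain it only if it is punctured. A punctured set does attain it, since it has $T=D=k^2$ and $k_2=1$.

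### 5.2 Charges of order four

The number of neutral couplings is $Q+I_4(A)$. Define $\Psi=24(Q+I_4)+12\kappa$, so that

$$
\Psi=3E+6T+3D+C_{1111}+6C_{211}+3C_{22}+8C_{31}+6C_4 .
$$

For a coset $g+K$, we have $D=k|K[2]|$, $C_{22}\le k|K[2]|$ and $C_4\le|K[4]|\le k_2$. Hence

$$
\Psi\le\Psi_0=4k^3+12k^2+8k+6k_2(k+1).
$$

Equality holds exactly when $K$ has no element of order 4 and some $g\in A$ has $4g=0$. The value $\Psi_0$ gives the second line of eq. (2.8).

For a general set, the Cauchy–Schwarz inequality gives $C_{1111}\le E$ and $C_{22}\le D$. Also $T,C_{211}\le k^2$ and $C_{31},C_4\le k$. Therefore

$$
\Psi\le\Psi_0-2\Theta,\qquad\Theta=2\Delta-3D+3k_2(k+1)-3k.\tag{5.1}
$$

Equality requires $4a=0$ on $A$. It holds whenever $4a=0$ on $A$ and $D=k^2$.

Let $k=2^m-1\ge3$. For a set that is not a coset, Lemma 1 gives $\Theta\ge-(k+3)(k-1)$, with equality exactly for punctured sets. These beat all cosets and give the first line of eq. (2.8).

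The other values of $k$ are covered by the following lemma, proved in appendix B.

**Lemma 2.** *Suppose $k+1$ is not a power of 2 and $A$ is not a coset. Then $\Theta>0$, with one exception: $\Theta=0$ when $k=5$ and $A$ is a plane together with one more point in a coset of $\mathcal Z_2^3$.*

This completes the proof of Theorem 3.

## 6 Two scalar DMs revisited

For $k=2$ we can list every *maximal* separating pattern, meaning one to which no coupling can be added. The fields $\chi_1,\chi_2$ of eq. (4.2) of ref. [7] are our $\Phi_1,\Phi_2^*$.

Put $x=g_1-g_2$. The couplings $\Phi_1\Phi_2^*X$ and $|\Phi_a|^2\Phi_1\Phi_2^*$ force $x=0$ and must be removed. The coupling $J=(\Phi_1\Phi_2^*)^2$ imposes $2x=0$. For $n=3,4$, the coupling $\Phi_1^{n-s}\Phi_2^s$ imposes $ng_1=sx$.

The order of $x$ is therefore the greatest common divisor of the differences between the retained values of $s$, together with 2 if $J$ is retained. A pattern is separating exactly when this divisor is not 1. Table 3 follows.

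| $n$ | Retained couplings | Symmetry | In ref. [7] |
|---|---|---|---|
| 2 | none | $\mathcal Z_2\times\mathcal Z_2$ | yes |
| 3 | $\Phi_1^3,\ \Phi_1\Phi_2^2,\ J$, or $1\leftrightarrow2$ | $\mathcal Z_6$ | B, C |
| 3 | $\Phi_1^3,\ \Phi_2^3$ | $\mathcal Z_3\times\mathcal Z_3$ | A |
| 4 | $\Phi_1^4,\ \Phi_1^2\Phi_2^2,\ \Phi_2^4,\ J$ | $\mathcal Z_4\times\mathcal Z_2$ | no |
| 4 | $\Phi_1^3\Phi_2,\ \Phi_1\Phi_2^3,\ J$ | $\mathcal Z_8$ | yes |
| 4 | $\Phi_1^4,\ \Phi_1\Phi_2^3$, or $1\leftrightarrow2$ | $\mathcal Z_{12}$ | no |
| $\ge5$ | $J$ | $U(1)\times\mathcal Z_2$ | no |

**Table 3.** All maximal stabilising patterns for two fields of equal charge.

The $\mathcal Z_2$ and $\mathcal Z_3$ lists of ref. [7] are thus complete, but the $\mathcal Z_4$ list is not. The optimal $\mathcal Z_4$ pattern has symmetry $\mathcal Z_4\times\mathcal Z_2$. This is neither $\mathcal Z_N\times\mathcal Z_N$ nor a larger cyclic group, the two outcomes described there.

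A non-separating pattern must contain a coupling that forces $x=0$, or two adjacent values of $s$, or two values differing by 3 together with $J$. For $\mathcal Z_3$, eq. (2.3) then gives $L_S\le2$, which justifies the two-loop check of ref. [7].

That check does not suffice for $\mathcal Z_4$. For the pattern $\{\Phi_1^4,\ \Phi_1\Phi_2^3,\ J\}$, the shortest relation is

$$
(4,0)-(1,3)-(2,-2)=(1,-1).
$$

The heavier particle is stable through two loops and decays at three.

## 7 Summary and conclusion

Switching off couplings stabilises all components of a $\mathcal Z_N$ scalar dark sector exactly when the enhanced symmetry distinguishes them. For equal charges, we found the minimum number of couplings to remove for every $k$ and $N$. For complex fields we also found every optimal symmetry. In particular, the two-field enhancement $\mathcal Z_3\to\mathcal Z_6$ is the first member of the family $\mathcal Z_3\to\mathcal Z_3\times K$ with $|K|=k$. For arbitrary charges, the $\mathcal Z_{2k+1}$ model has the largest possible number of couplings among theories of $k$ stable complex scalars.

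As in ref. [7], we stabilise by removing operators in the mass basis. Cancellations at special non-zero values of the couplings are not classified. For prescribed unequal charges we have only the bound of Theorem 2, and for real fields we have not shown that the optimal pattern is unique. We have not computed relic densities or detection rates.

## Appendix A: Decay of the heavy DM for a non-separating pattern

A mixed portal gives a tree-level decay, so we assume that $S$ contains none.

**• Minimal graphs.** A connected dark graph with two external legs has $\sum_v(d_v-2)/2$ loops, where $d_v$ is the valence of vertex $v$. If the legs have different flavours, its vertices give a relation of the form (2.3). Such a graph therefore has at least $L_S$ loops. The same holds for the dark part of any decay graph, obtained by deleting its SM lines.

Conversely, take a minimising relation, and $|x_\alpha|$ copies of $O_\alpha$ or its conjugate. After reserving one leg of flavour $a$ and one of flavour $b$, the remaining legs can be paired into propagators. Both reserved legs lie in the same connected component, since a component with one external leg would violate $\mathcal Z_N$. So a flavour-changing two-point graph with exactly $L_S$ loops exists.

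Call its flavours $i$ and $j$, with $m_j>m_i$. We conjugate $\Phi_i$ if necessary, so that the graph describes $\Phi_j\to\Phi_i$.

No such minimal graph contains a vertex $\lambda_{ab}$, because dropping it would shorten the relation. Each is also one-particle irreducible. Indeed, by $\mathcal Z_N$ conservation a bridge would have to separate the two external legs, and one of the two pieces would change flavour with fewer loops.

**• The amplitude.** At fixed order the amplitude is a polynomial in the couplings. It suffices to show that it is non-zero for one choice of them.

Take all $\lambda_{aH}=\lambda$. Take every retained $c_\alpha$ real and negative, so that all Euclidean vertex factors from the $O_\alpha$ are positive. Each line of an irreducible graph is

$$
\int_{\Lambda^{-2}}^\infty d\alpha\ e^{-\alpha(-\partial^2+m_a^2+\lambda X)} .
$$

To first order in $\lambda$, the decay amplitude factorises as $\lambda\,\mathcal F(q^2)\,\langle\gamma\gamma|X|0\rangle$, where $q$ is the momentum of the photon pair. The last factor is the usual Higgs–diphoton matrix element, which is non-zero at small $q^2>0$.

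Regard a minimal graph as an electrical network with resistances $\alpha_e$ [10]. Let $\rho$ be the resistance between the two vertices that carry the external legs, and let $U$ be the first Symanzik polynomial. The sum of the minimal two-point graphs is

$$
\Pi(p^2)=\int d\mu\ e^{p^2\rho},\qquad \int d\mu\equiv\sum_{\rm graphs}w\int_{\alpha_e\ge\Lambda^{-2}}\frac{\prod_e d\alpha_e}{U^2}\,e^{-\sum_e\alpha_em_e^2},
$$

with weights $w>0$.

Inserting $X$ on line $e$ splits $\alpha_e$ into $\sigma$ and $\alpha_e-\sigma$, and leaves $U$ unchanged. The factor $e^{p^2\rho}$ becomes $\exp(m_j^2r_j+m_i^2r_i+q^2r_X)$, where the $r$'s are the resistances of the equivalent three-terminal star.

Send a unit current from the $j$ vertex to the $i$ vertex. Let $u(e,\sigma)\in[0,\rho]$ be the voltage drop from the $j$ vertex to the insertion point. Then $r_j=u$ and $r_i=\rho-u$.

The only other terms at this order have $X$ attached to an external leg, before or after the mixing. Relative to the insertions on internal lines, they contribute

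$$
\frac{\Pi(m_j^2)}{m_i^2-m_j^2}+\frac{\Pi(m_i^2)}{m_j^2-m_i^2}=-\int d\mu\int_0^\rho du\,f(u),\qquad f(u)=e^{m_j^2u+m_i^2(\rho-u)} .
$$

Up to an overall sign, therefore,

$$
\mathcal F(0)=\int d\mu\left[\sum_e\int_0^{\alpha_e}d\sigma\,f\big(u(e,\sigma)\big)-\int_0^\rho du\,f(u)\right].\tag{A.1}
$$

**• Absence of cancellation.** Fix a level $u\in(0,\rho)$ that is not the voltage drop at any vertex. The lines that cross this level form a cut between the two external vertices. Their currents $I_e$ are positive and sum to 1.

The cut has at least two lines, because the graph is irreducible. The Cauchy–Schwarz inequality then gives $\sum_e1/I_e\ge4$. On each of these lines $d\sigma=du/I_e$, so for any $f\geq0$,

$$
\sum_e\int_0^{\alpha_e}d\sigma\,f\big(u(e,\sigma)\big)\ \ge\ 4\int_0^\rho du\,f(u).\tag{A.2}
$$

This also holds trivially when $\rho=0$. The bracket in eq. (A.1) is thus at least three quarters of its first term, which is strictly positive.

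**• Convergence.** Setting $f=1$ in eq. (A.2) gives $\rho\le\frac14\sum_e\alpha_e$. The exponent in eq. (A.1) is therefore at most $-(m_{\min}^2-m_j^2/4)\sum_e\alpha_e$. Since $m_j<2m_{\min}$, the integral converges on shell.

As $r_X\le\sum_e\alpha_e$, the function $\mathcal F$ is continuous near $q^2=0$. It is therefore non-zero on part of the physical range $0<q^2<(m_j-m_i)^2$. This proves Theorem 1(b). ∎

The integrand is positive, so raising $\Lambda$ only increases $|\mathcal F(0)|$. If counterterms cancel the mass and kinetic mixing on shell at this order, the second term of eq. (A.1) is absent and the conclusion is the same.

## Appendix B: Proof of Lemma 2

If $x$ has order two, $A\cap(A+x)$ is a union of pairs $\{y,y+x\}$. Hence $\delta(x)\equiv k\pmod2$.

**• Even $k$.** Here $k_2\ge2$, so $\Theta\ge2\Delta-3D+3k+6$.

If $\eta\ge2$, then $k\ge4$ and Lemma 1 gives $\Delta\ge2k(k-2)$. Thus $\Theta\ge(k-2)(k-3)>0$.

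If $\eta=1$, the $D-k$ pairs whose difference has order two have $\delta\ge2$. So $\Delta\ge k(k-1)+D-k$, and $\Theta\ge2k^2-k+6-D>0$.

**• Odd $k$.** Now $k\ge5$ and $\Theta=2\Delta-3D+3$.

If $\eta\ge3$, then $k\ge9$ and $\Delta\ge3k(k-3)\ge2k^2$, so $\Theta>0$.

Let $\eta=1$. Divide $A$ into classes according to the value of $2a$. Let the largest class have $\ell$ elements, and put $r=k-\ell$. There are three cases.

*(i) $3\ell\le2(k-1)$.* Then $D\le k\ell$, and Lemma 1 gives $\Theta\ge3$. In the remaining cases $r\le(k+1)/3$.

*(ii) $1\le r\le(k+1)/3$.* Let $x$ be a difference between an element of the largest class and an element outside it. Since $2x\ne0$, the points $y$ and $y+x$ never both lie in that class. Hence $\delta(x)\ge k-2r$.

This applies to $2\ell r$ ordered pairs, so $\Delta\ge k(k-1)+2\ell r(k-2r-1)$. Together with $D\le k^2-2\ell r$, we obtain

$$
\Theta\ge2\ell r(2k-4r+1)-(k+3)(k-1).
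$$

For $r=1$ the right side is $3(k-1)(k-3)>0$. For $r\ge2$, use $\ell r\ge2(k-2)$ and $2k-4r+1\ge(2k-1)/3$. These give $\Theta\ge(5k^2-26k+17)/3>0$.

*(iii) $r=0$.* Now $D=k^2$, and $A$ lies in a coset of a group of exponent 2. On the non-zero elements of that group, $\delta$ is odd. By subadditivity, the elements with $\delta\le1$ form a subgroup $W$, of order $w$.

Each non-zero element of $W$ is the difference of $k-1$ ordered pairs. All other non-zero differences have $\delta\ge3$. Therefore $\Delta\ge3k(k-1)-2(w-1)(k-1)$, and

$$
\Theta\ge(k-1)(3k+1-4w).
$$

This is positive unless $k\le(4w-1)/3$, which we now assume. In particular $w\ge4$.

Let $a_i$ be the numbers of points of $A$ in the cosets of $W$. Counting pairs in a common coset with exactly one member in $A$ gives

$$
\sum_ia_i(w-a_i)=\sum_{x\in W}\delta(x)=w-1 .
$$

So exactly one coset is partly filled, and it holds $1$ or $w-1$ points. Since $5\le k<2w-1$, we have $k=w\pm1$. The hypothesis excludes $k=w-1$.

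Thus $A$ is a full coset of $W$ together with one more point. The $w(w-1)$ ordered pairs inside the coset have $\delta=1$, and the $2w$ pairs involving the extra point have $\delta=w-1$. Hence $\Delta=3(k-1)(k-2)$ and

$$
\Theta=3(k-1)(k-5).
$$

This is positive except at $k=5$, where it gives the stated exception. ∎
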